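\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{float}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\title{\bf Local symmetries of all orders and reductions for a generalized NLS equation in $2+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent All local symmetries of a generalized nonlinear Schr\"odinger equation in $2+1$ dimensions, and of its non-isospectral Lax pair, are determined. No bound is placed on their order. The dispersive terms may also have any order, with coefficients depending on $y$ and $t$. Modulo shifts of the potential, the symmetry algebra of the equation does not depend on the dispersion: it is the semidirect sum of a six-dimensional projective algebra and an abelian algebra with one arbitrary function of time at each order. The known point symmetries are recovered as a special case, and further non-isospectral reductions to $1+1$ dimensions are obtained.
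\end{abstract}

\section{Introduction}

We study the system
\begin{equation}\label{nls}
\begin{aligned}
iu_t+u_{xy}+2um_y+B[P]&=0,\\
-i\omega_t+\omega_{xy}+2\omega m_y+C[P]&=0,\\
(m_x+u\omega)_y&=0,
\end{aligned}
\end{equation}
with $\omega=u^*$ and $m$ real. The dispersion is specified by a polynomial $P=\sum_k P_k(y,t)z^k$ with smooth real coefficients. We put $B[P]=\sum P_kB_k$ and $C[P]=\sum P_kC_k$, where $C_k=B_k^*$ and the $B_k$ form the AKNS hierarchy \cite{akns}:
\begin{gather*}
B_0=u,\quad B_1=-iu_x,\quad B_2=-u_{xx}+2u^2\omega,\quad B_3=i(u_{xxx}-6u\omega u_x),\\
B_4=u_{xxxx}-8u\omega u_{xx}-2u^2\omega_{xx}-4uu_x\omega_x-6\omega u_x^2+6u^3\omega^2,\ \dots
\end{gather*}
The choice $P=\gamma_1z^4+\gamma_2z^3$ is the model for energy transfer in $\alpha$-helical proteins proposed in \cite{estevez16}. For $P=0$ one has the breaking soliton NLS equation \cite{cd,strachan,kit}.

The hierarchy is generated by the series $a=1+\sum_{k\ge1}A_kz^{-k}$, $b=\sum_{k\ge0}B_kz^{-k-1}$ and $c=\sum_{k\ge0}C_kz^{-k-1}$, which are defined recursively by
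\begin{equation}\label{abc}
D_xb=izb-iua,\qquad D_xc=-izc+i\omega a,\qquad a^2=1+4bc .
\end{equation}
It follows that $D_xa=2i(\omega b-uc)$, and that $B_k=(-i)^k\partial_x^ku$ plus nonlinear terms of lower order. Also $A_1=0$, $A_2=2u\omega$ and $A_3=2i(u\omega_x-\omega u_x)$. We write $A[P]=\sum P_kA_{k+1}$ and set
\[
J=\frac i2\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
M=i\begin{pmatrix}m&-u\\ \omega&-m\end{pmatrix},\quad
Q=[J,M]=\begin{pmatrix}0&u\\ \omega&0\end{pmatrix},\quad
R=\begin{pmatrix}\frac i2a&-b\\-c&-\frac i2a\end{pmatrix},
\]
\[
U=zJ-Q,\qquad V=M_y+(PR)_+,\qquad \cL=D_x-\ad U,\qquad \nabla=D_t+zD_y .
\]
Here $(\cdot)_+$ is the polynomial part in $z$, and $\res$ will denote the coefficient of $z^{-1}$. We have $R=J-Q/z+\cdots$, $\tr R^2=-\frac12$ and $\cL R=0$. The polynomial part of $\cL(\Theta R)=(D_x\Theta)R$ gives, for any scalar polynomial $\Theta$,
\begin{equation}\label{basic}
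\cL(\Theta R)_+=((D_x\Theta)R)_++[J,\res(\Theta R)] .
\end{equation}
Hence (\ref{nls}) is the matrix equation
\begin{equation}\label{zc}
\cE:=\cL V-\nabla U=[J,M_t+\res(PR)]+M_{xy}+[Q,M_y]=0 .
\end{equation}
Its Lax pair is
\begin{equation}\label{lax}
\Psi_x=U^\circ\Psi,\qquad T\Psi+\tfrac12\nu_y\Psi=V^\circ\Psi,\qquad \nu_x=0,\qquad T\nu=0,
\end{equation}
where $\Psi=(\psi,\chi)^{\mathsf T}$, $\chi=\psi^*$, $\nu$ is real, $T=D_t+\nu D_y$, and $^\circ$ means evaluation at $z=\nu$. For $P=\gamma_1z^4+\gamma_2z^3$ and $\nu=-2\lambda$ this is the pair of \cite{estevez16,ace}. By the \emph{Lax system} we mean (\ref{nls}) together with (\ref{lax}).

Albares, Conde and Est\'evez \cite{ace} computed the point symmetries of that pair, treating the spectral parameter and the eigenfunctions as fields. They found four different algebras, according to whether $\gamma_1$ and $\gamma_2$ vanish. Higher symmetries of breaking soliton equations were constructed by Li and Zhang \cite{lz} and by Lou and Ruan \cite{lr}, and the hierarchy of the case $P=0$ is described in \cite{strachan,kit}. Krasil'shchik and Morozov \cite{km} obtained a hierarchy depending on an arbitrary function of $t$ for the KdV analogue of (\ref{nls}). The existence of such hierarchies, and of squared eigenfunction symmetries, is therefore not new. However, we know of no complete description of the higher symmetries of (\ref{nls}) or (\ref{lax}), even for $P=0$.

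This paper gives that description for every $P$. It shows that the four algebras of \cite{ace} are the point parts of one algebra. In particular, the scaling, Galilean and projective symmetries that disappear from the tables of \cite{ace} when $\gamma_1$ or $\gamma_2$ is nonzero survive as local symmetries. The proof analyses the highest derivatives along characteristic directions, a method used for other equations in \cite{at,shev}, and it uses the standard calculus of the resolvent $R$ \cite{dickey}. What makes it work here is that the leading part of the determining equation is the spectral problem $\cL Y=0$ itself.

Section 2 states the classification and derives its consequences. Section 3 contains the proof. Reductions are treated in Section 4, and conclusions are drawn in Section 5.

\section{Local symmetries}

Put $I=m_x+u\omega$. Take $u_t,\omega_t,m_{xy},\nu_x,\nu_t,\Psi_x,\Psi_t$ as leading derivatives of the Lax system. The only integrability conditions are $\nu_{xt}=\nu_{tx}$ and $\Psi_{xt}=\Psi_{tx}$, and they hold by (\ref{zc}). The infinite prolongation therefore has the coordinates $x,y,t$ and
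\begin{gather*}
u_{rj}=D_x^rD_y^ju,\qquad \omega_{rj}=D_x^rD_y^j\omega,\qquad m_{jk}=D_y^jD_t^km,\\
I_{rk}=D_x^rD_t^kI,\qquad \nu_j=D_y^j\nu,\qquad \Psi_j=D_y^j\Psi .
\end{gather*}
All considerations are local, near a point where $\psi\ne0$. Let $\cA$ be the algebra of germs of smooth complex-valued functions of finitely many coordinates. Let $\cC\subset\cA$ consist of the functions of $y,t$ and the $\nu_j$.

A local symmetry of the Lax system is a solution $(\hat u,\hat\omega,\hat m,\hat\nu,\hat\Psi)$, with entries in $\cA$, of its linearization \cite{olver}. A point vector field corresponds to $\hat u=\xi_1u_x+\xi_2u_y+\xi_3u_t-\eta_1$, and similarly for the other fields. Let $H$ be the matrix $M$ with $u,\omega,m$ replaced by $\hat u,\hat\omega,\hat m$. The linearization of (\ref{zc}) is
\begin{equation}\label{lin}
\ell(H):=[J,D_tH+X\res(PR)]+D_xD_yH+[Q,D_yH]+[[J,H],M_y]=0,
\end{equation}
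where $X$ is the evolutionary derivation with $XM=H$. The local symmetries of (\ref{nls}) are the solutions of (\ref{lin}) that do not involve the $\nu_j$ and $\Psi_j$.

\subsection{The classification}

For constants $\alpha_1,\dots,\alpha_6$, named as in Table 4 of \cite{ace}, let
\begin{equation}\label{xi}
\begin{gathered}
\xi_2=\alpha_1+\alpha_4y+2\alpha_6t+2\alpha_5yt,\qquad \xi_3=\alpha_2+(\alpha_3+\alpha_4)t+2\alpha_5t^2,\\
\kappa=\kappa_0+\kappa_1z,\qquad \kappa_0=2\alpha_6+2\alpha_5y,\qquad \kappa_1=-\alpha_3-2\alpha_5t .
\end{gathered}
\end{equation}
Put $\cD=\xi_2D_y+\xi_3D_t$ and $\zeta=\cD+\kappa\partial_z$. A dot denotes $d/dt$.

\begin{theorem}\label{T1}
For every $P$, the solutions of (\ref{lin}) with entries in $\cA$ are exactly
\begin{equation}\label{char}
\begin{aligned}
\hat u&=\cD u-\kappa_1u-iB[\Theta]+\rho\psi^2,\\
\hat\omega&=\cD\omega-\kappa_1\omega+iC[\Theta]+\rho\chi^2,\\
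\hat m&=\cD m-\kappa_1m+\tfrac12A[\Theta]+f(y,t)+F_0+\rho\psi\chi .
\end{aligned}
\end{equation}
Here $\alpha_1,\dots,\alpha_6$ are arbitrary, $F_0$ is any function of $x,t$ and finitely many $I_{rk}$, and $\rho\in\cC$ satisfies $T\rho=0$. Moreover $\Theta=x\kappa+S$, where $S=\sum s_k(y,t)z^k$ is a polynomial of any degree such that
\begin{equation}\label{S}
\nabla S+2f_y=\zeta P+\dot\xi_3P .
\end{equation}
The local symmetries of (\ref{nls}) are the solutions with $\rho=0$.
\end{theorem}

\begin{theorem}\label{T2}
For every $P$, the local symmetries of the Lax system are exactly (\ref{char}) with $\rho=0$, together with
\begin{equation}\label{lift}
\hat\nu=\cD\nu-\kappa^\circ,\qquad \hat\Psi=\cD\Psi-(\Theta R)_+^\circ\Psi+(\alpha_5t+K)\Psi,
\end{equation}
where $K\in\cC$ and $TK=0$.
\end{theorem}

Thus every local symmetry of the equation lifts to the Lax pair, while no solution of (\ref{lin}) with $\rho\neq0$ has a local lift. The data $\alpha_i$, $S$, $f+F_0$, $\rho$, $K$ are determined by the symmetry. The symmetries that preserve the reality conditions are those with real data.

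Equation (\ref{S}) does not restrict the $\alpha_i$. Its coefficients prescribe $\partial_ys_{k-1}+\partial_ts_k$ for $k\geq 1$, and $2f_y+\partial_ts_0$. It is therefore solved from the top degree down by integrations in $y$. The homogeneous solutions are, up to a function of $t$ in $f$, the finite sums of
\begin{equation}\label{hom}
S=\sum_{j=0}^k\frac{(-y)^j}{j!}\,g^{(j)}(t)\,z^{k-j},\qquad 2f=\frac{(-y)^{k+1}}{(k+1)!}\,g^{(k+1)}(t),
\end{equation}
with $k\ge0$ and $g$ arbitrary. The values $k=0$ and $k=1$ account for the functions $K_2$ and $K_1$ of \cite{ace}.

\subsection{The case $P=\gamma_1z^4+\gamma_2z^3$}

Table \ref{tab1} gives a solution of (\ref{S}) for each parameter, the others being set to zero. It is valid for all $\gamma_1$ and $\gamma_2$.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
&$\xi_2$&$\xi_3$&$\kappa$&$S$\\ \hline\hline
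$\alpha_1=1$&$1$&$0$&$0$&$0$\\ \hline
$\alpha_2=1$&$0$&$1$&$0$&$0$\\ \hline
$\alpha_3=1$&$0$&$t$&$-z$&$-y(3\gamma_1z^3+2\gamma_2z^2)$\\ \hline
$\alpha_4=1$&$y$&$t$&$0$&$y(\gamma_1z^3+\gamma_2z^2)$\\ \hline
$\alpha_5=\frac12$&$yt$&$t^2$&$y-tz$&$\gamma_1(3y^2z^2-2ytz^3)+\gamma_2(2y^2z-ytz^2)$\\ \hline
$\alpha_6=\frac12$&$t$&$0$&$1$&$y(4\gamma_1z^2+3\gamma_2z)$\\ \hline
\end{tabular}
\caption{Solutions of (\ref{S}) with $f=0$.}\label{tab1}
\end{table}

For instance, the last row is the Galilean symmetry
\begin{align*}
\hat u&=tu_y-ixu-3\gamma_2yu_x+4i\gamma_1y(u_{xx}-2u^2\omega),\\
\hat m&=tm_y+3\gamma_2yu\omega+4i\gamma_1y(u\omega_x-\omega u_x).
\end{align*}

\subsection{The Lie algebra}

Let $\mathfrak g_P$ be the Lie algebra of local symmetries of (\ref{nls}). The shifts of the potential, $\hat u=\hat\omega=0$ and $\hat m=F_0$, form an ideal $\mathfrak n$, because $\hat u$ and $\hat\omega$ involve $m$ only through $m_y$. Let $\mathfrak p$ be the six-dimensional algebra of the fields $\zeta$. These are the projective vector fields of the $(y,t)$ plane that permute the lines $t=\mathrm{const}$, prolonged to $z=dy/dt$. Let $\mathfrak a$ be the abelian algebra spanned by the polynomials $S$ in (\ref{hom}).

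\begin{corollary}\label{C1}
For every $P$, $\mathfrak g_P/\mathfrak n\cong\mathfrak p\ltimes\mathfrak a$, where $\mathfrak p$ acts on $\mathfrak a$ by differentiation.
\end{corollary}

\begin{proof}
A class in $\mathfrak g_P/\mathfrak n$ is a pair $(\zeta,S)$ such that $\nabla S-\zeta P-\dot\xi_3P$ is independent of $z$. If $u_t$ is not eliminated, $\hat u$ is a differential polynomial in $u,\omega$. Its linear part is $\mathcal Ou$, where $\mathcal O$ is the image of $\zeta-iS$ under the homomorphism $z\mapsto-i\partial_x$, $\partial_z\mapsto-ix$. The commutator of two symmetries then has linear part $[\mathcal O',\mathcal O]u$. Restriction to (\ref{nls}) keeps nonlinear terms nonlinear, and the restricted linear part determines $(\zeta,S)$. So $(\zeta,S)\mapsto-(\zeta-iS)$ identifies $\mathfrak g_P/\mathfrak n$ with a Lie algebra of first order operators. For $P=0$ this algebra is $\mathfrak p\ltimes\mathfrak a$.

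For general $P$, integrate in $y$ to find a polynomial $\Sigma$ with $\nabla\Sigma-P$ independent of $z$. Conjugation by $e^{i\Sigma}$ replaces $S$ by $S+\zeta\Sigma$. Since $[\nabla,\zeta]=\dot\xi_3\nabla$, it maps the algebra for zero dispersion onto the algebra for $P$.
\end{proof}

\subsection{Point symmetries}

Since $I_y=0$, a shift of $m$ by a function of $x,t$ brings any solution to the gauge $I=0$. Let $d$ be the degree in $z$ of $\zeta P+\dot\xi_3P$.

\begin{corollary}\label{C2}
The point symmetries of the Lax system are the vector fields with components $\xi_2,\xi_3$ as in (\ref{xi}) and
\begin{equation}\label{point}
\begin{gathered}
\xi_1=-\kappa_1x-s_1,\qquad \eta_\nu=\kappa^\circ,\qquad \eta_m=\kappa_1m-f+K_3(x,t),\\
\eta_u=(\kappa_1+i\kappa_0x+is_0)u,\qquad \eta_\omega=(\kappa_1-i\kappa_0x-is_0)\omega,\\
\eta_\Psi=\big((\kappa_0x+s_0)J-\alpha_5t-K(y,t,\nu)\big)\Psi,
\end{gathered}
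\end{equation}
where $S=s_1(t)z+s_0(y,t)$ and $f$ satisfy (\ref{S}), and $TK=0$. They exist for given $\alpha_i$ if and only if $d\le1$. If $d\le2$, the same formulas with $s_1=s_1(y,t)$ and $K_3=0$ give point symmetries of the Lax system in the gauge $I=0$.
\end{corollary}

\begin{proof}
Compare (\ref{char}) with the characteristic of a point field. The terms $u_{xy}$ and $u_y$ in $\hat u$ show that its $t$ and $y$ components are $\xi_3$ and $\xi_2$. The remaining terms force $\deg S\le1$ and $\xi_1=-\kappa_1x-s_1$. Then
\[
\hat m=\xi_1m_x+\cD m-\kappa_1m+f+F_0-\xi_1I .
\]
So $F_0-\xi_1I$ must be free of the $I_{rk}$. As $F_0$ does not depend on $y$, neither does $s_1$. The other components are read off from (\ref{lift}), and the converse is immediate. Equation (\ref{S}) has a solution with $\deg S\le1$ exactly when $d\le2$, and one with also $\partial_ys_1=0$ exactly when $d\le1$.

Finally, for $F_0=\rho=0$, (\ref{abc}) gives $XI=\xi_3D_tI-\kappa_1I$. These symmetries thus preserve $I=0$, where the term $\xi_1I$ drops out.
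\end{proof}

Suppose that $P$ has constant coefficients and degree $n\ge3$, and let $e=1$ or $2$. The coefficient of $z^n$ shows that $d\le e$ requires $\alpha_5=0$ and $\alpha_4=(n-1)\alpha_3$. Then
\[
\zeta P+\dot\xi_3P=(2\alpha_6-\alpha_3z)P'+n\alpha_3P .
\]
If $\alpha_3=0$ and $\alpha_6\ne0$, we have $d\le e$ only for $n=3$, $e=2$. If $\alpha_3\neq0$, we have $d\le e$ exactly when $P-P_n(z-z_0)^n$ has degree at most $e$, where $z_0=2\alpha_6/\alpha_3$. This gives Table \ref{tab2}, whose first numerical column agrees with Tables 1--4 of \cite{ace}.

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
&point ($d\le1$)&point when $I=0$ ($d\le2$)&local\\ \hline\hline
$\gamma_1\ne0,\ \gamma_2\ne0$&2&3&6\\ \hline
$\gamma_1\ne0,\ \gamma_2=0$&3&3&6\\ \hline
$\gamma_1=0,\ \gamma_2\ne0$&3&4&6\\ \hline
$\gamma_1=0,\ \gamma_2=0$&6&6&6\\ \hline
\end{tabular}
\caption{Number of free parameters among $\alpha_1,\dots,\alpha_6$.}\label{tab2}
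\end{table}

\section{Solution of the determining equations}

\subsection{The symbol}

Give weight $j$ to $u_{rj},\omega_{rj},\Psi_j$, weight $j+k$ to $m_{jk}$, and weight $-1$ to the other coordinates. Let $\cA_N$ consist of the functions of coordinates of weight at most $N$. The algebra $\cA_{-1}$ is stable under all total derivatives. For $N\geq0$ and $g\in\cA_N$ define
\[
\delta_Ng=\sum_{v\text{ of weight }N}\frac{\partial g}{\partial v}\,\delta v\ \in\cA((z^{-1})),
\]
where
\[
\delta u_{rj}=-iD_x^rb,\qquad \delta\omega_{rj}=iD_x^rc,\qquad \delta m_{jk}=\tfrac12(-z)^ka,\qquad \delta\Psi_j=\frac{R\Psi}{\nu-z}.
\]
Rational functions of $z$ are expanded at infinity. Note that $\delta_0M=R$.

\begin{lemma}\label{L1}
If $g\in\cA_N$, $N\ge0$, then $D_xg\in\cA_N$ and $D_yg,D_tg\in\cA_{N+1}$. Moreover
\[
\delta_ND_xg=D_x\delta_Ng,\qquad \delta_{N+1}D_yg=\delta_Ng,\qquad \delta_{N+1}D_tg=-z\,\delta_Ng .
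\]
\end{lemma}

\begin{proof}
By the chain rule it suffices to consider the coordinates. The rule for $D_y$ is clear, and so is the rule for $D_x$ on $u_{rj},\omega_{rj}$. On $m$ and $\Psi$ the latter reads
\[
\delta_0(I-u\omega)=i(\omega b-uc)=\tfrac12D_xa,\qquad
\delta_0(U^\circ\Psi)=-[J,R]\Psi+\frac{U^\circ R\Psi}{\nu-z}=\frac{D_x(R\Psi)}{\nu-z}.
\]
Applying $D_y^j$, we obtain the rule for $D_x$ on the algebra $\mathcal B$ of functions independent of the $m_{jk}$ with $k\ge1$. This algebra is stable under $D_x,D_y$ and contains $u_t,\omega_t,\Psi_t$. Now
\begin{gather*}
\delta_1u_t=D_xb+iua=-z\,\delta_0u,\qquad \delta_1\omega_t=D_xc-i\omega a=-z\,\delta_0\omega,\\
\delta_1\Psi_t=-\nu\,\delta_0\Psi+R\Psi=-z\,\delta_0\Psi .
\end{gather*}
Applying $D_x^rD_y^j$ inside $\mathcal B$ gives the rule for $D_t$ on $u_{rj},\omega_{rj},\Psi_j$. It is clear on $m_{jk}$, so it holds in general. Finally, $D_xm_{jk}=D_y^jD_t^kD_xm$ gives the rule for $D_x$ on the remaining coordinates.
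\end{proof}

Let $\cR=\cA[z]\oplus\cA\,(z-\nu)^{-1}$. By (\ref{abc}),
\begin{equation}\label{pi}
\delta_Ng=\pi_1a+\pi_2b+\pi_3c,\qquad \pi_1,\pi_2,\pi_3\in\cR .
\end{equation}
Call a series \emph{tame} if there is an $r_0$ such that none of its coefficients depends on $u_{r0}$ or $\omega_{r0}$ with $r>r_0$. The elements of $\cR$ and of $\cC((z^{-1}))$ are tame.

\begin{lemma}\label{L2}
Let $g\in\cA_N$, $N\ge0$.
\begin{enumerate}
\item[(i)] The series $1,a,b,c$ are linearly independent over the tame series.
\item[(ii)] If $\delta_Ng=\pi a$ with $\pi$ tame, then $g$ does not depend on $u_{rN},\omega_{rN},\Psi_N$, and $\pi=\frac12\sum_{k=0}^N(-z)^k\,\partial g/\partial m_{N-k,k}$. In particular, $\delta_Ng=0$ implies $g\in\cA_{N-1}$.
\item[(iii)] If $D_xg\in\cA_{N-1}$, then $g\in\cA_{N-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By a triangular change of coordinates we may use $B_r,C_r$ in place of $u_{r0},\omega_{r0}$. For large $n$ the operators $z^{n+1}\partial/\partial B_n$ and $z^{n+1}\partial/\partial C_n$ annihilate the coefficients of a given relation. They act on $b$, $c$ and $a=(1+4bc)^{1/2}$ as $\partial_b$ and $\partial_c$. Since $\partial_b\partial_ca=2+O(z^{-2})$ is invertible, the coefficient of $a$ vanishes. One differentiation then removes those of $b$ and $c$, and the last coefficient vanishes too.

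(ii) By (i), $\pi_2=\pi_3=0$ and $\pi_1=\pi$ in (\ref{pi}). The polar parts of $\pi_2$ and $\pi_3$ are $\chi g_{\psi_N}/(z-\nu)$ and $\psi g_{\chi_N}/(z-\nu)$, so $g$ is independent of $\Psi_N$. Next, $D_x^rb-(iz)^rb$ and $D_x^rc-(-iz)^rc$ are combinations of $a,b,c$ with coefficients of degree less than $r$. Suppose that $r$ is the largest index for which $g$ depends on $u_{rN}$ or $\omega_{rN}$. Then the coefficients of $z^r$ in $\pi_2$ and $\pi_3$ are nonzero multiples of $g_{u_{rN}}$ and $g_{\omega_{rN}}$, a contradiction. Only the terms with $m_{N-k,k}$ remain.

(iii) By Lemma \ref{L1}, each coefficient $h$ of $\delta_Ng$ satisfies $D_xh=0$. Apart from the $u_{r0},\omega_{r0}$, all these coefficients depend on one finite set of coordinates. Choose $r_0$ so that the $x$-derivatives of the coordinates in this set involve no $u_{r0},\omega_{r0}$ with $r>r_0$. Suppose that the largest $r$ for which $h$ depends on $u_{r0}$ or $\omega_{r0}$ exceeds $r_0$. Differentiating $D_xh=0$ with respect to $u_{r+1,0}$ and $\omega_{r+1,0}$ gives a contradiction. So $\delta_Ng$ is tame. It vanishes by (\ref{pi}) and (i), and (ii) applies.
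\end{proof}

\subsection{Integration in $x$}

\begin{lemma}\label{L3}
If $g\in\cA$ and $D_xg=e_0+e_1u\omega+e_2\psi\chi+e_3u\psi^{-2}$ with $e_k\in\cC$, then $e_1=e_2=e_3=0$ and $g-e_0x\in\cC$. In particular $\ker D_x=\cC$.
\end{lemma}

\begin{proof}
Lemma \ref{L2}(iii) gives $g\in\cA_0$. The highest $x$-derivatives in $D_xg$ show that $g$ is independent of all $u_{r0},\omega_{r0},I_{rk}$. The coefficient of $I$ then shows that $g_m=0$. Hence
\[
D_xg=g_x+\tfrac{i\nu}2(\psi g_\psi-\chi g_\chi)-u\chi g_\psi-\omega\psi g_\chi .
\]
The coefficients of $u\omega$, $\omega$ and $u$ give $e_1=0$, $g_\chi=0$ and $\chi g_\psi=-e_3\psi^{-2}$. Applying $\partial_\chi$ to the last equation gives $g_\psi=e_3=0$. Then $g_x=e_0+e_2\psi\chi$ forces $e_2=0$.
\end{proof}

\begin{lemma}\label{L4}
Let $W$ be a traceless matrix with entries in $\cA((z^{-1}))$.
\begin{enumerate}
\item[(i)] If $\cL W=0$, then $W=\beta R$ with $\beta\in\cC((z^{-1}))$.
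\item[(ii)] If a derivation $\partial$ commutes with $D_x$ and $\partial U=\cL W$, then $\partial R=[W,R]$.
\item[(iii)] Let $W$ be polynomial in $z$ and $\cL W=\kappa J+Y$, where $\kappa=\kappa_0+\kappa_1z+\kappa_2z^2\in\cC[z]$ and $Y$ is off-diagonal and independent of $z$. Then $\kappa_2=0$, and there is $S\in\cC[z]$ such that, with $\Theta=x\kappa+S$,
\[
W=(\Theta R)_+,\qquad Y=-\kappa_1Q+[J,\res(\Theta R)].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $wz^n$ be the leading term of $W$. The coefficient of $z^{n+1}$ in $\cL W$ gives $[J,w]=0$, and the diagonal part of the coefficient of $z^n$ gives $D_xw=0$. So $w=sJ$ with $s\in\cC$. Subtract $sz^nR$ and repeat.

(ii) The matrix $\partial R-[W,R]$ lies in $\ker\cL$ and is orthogonal to $R$ for the trace form. It vanishes by (i).

(iii) We have $D_x\tr(WR)=-\frac12\kappa a+\tr(YR)$. The coefficient of $z^0$ on the right is $-\frac12\kappa_0-\kappa_2u\omega$, so $\kappa_2=0$ by Lemma \ref{L3}. Now $(\kappa R)_+=\kappa J-\kappa_1Q$. By (\ref{basic}), $\cL(W-x(\kappa R)_+)$ is off-diagonal and independent of $z$. The argument of (i) applies, this time subtracting $s(z^nR)_+$, and gives $W-x(\kappa R)_+=(SR)_+$. The formula for $Y$ follows from (\ref{basic}).
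\end{proof}

Let $\Omega$ be the matrix $M$ with $u,\omega,m$ replaced by $\psi^2,\chi^2,\psi\chi$. It satisfies
\begin{equation}\label{Om}
D_x\Omega=[U^\circ,\Omega],\qquad T\Omega+\nu_y\Omega=[V^\circ,\Omega],\qquad [J,\Omega]\Psi=\psi\chi\Psi .
\end{equation}

\begin{lemma}\label{L5}
Let the vector $\phi$ and the traceless matrix $Y$ have entries in $\cA$.
\begin{enumerate}
\item[(i)] If $(D_x-U^\circ)\phi=e_1J\Psi+e_2\psi\chi\Psi$ with $e_1,e_2\in\cC$, then $e_1=e_2=0$ and $\phi=g\Psi$ with $g\in\cC$.
\item[(ii)] If $D_xY=[U^\circ,Y]$, then $Y\in\cC\,\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\Delta=\det(\Psi,\phi)$ satisfies $D_x\Delta=-ie_1\psi\chi$. By Lemma \ref{L3}, $e_1=0$ and $\Delta\in\cC$. Then $D_x(\phi_1/\psi)=-\Delta u\psi^{-2}+e_2\psi\chi$, so $\Delta=e_2=0$ and $\phi_1/\psi\in\cC$.

(ii) By (i), $Y\Psi=g\Psi$ with $g\in\cC$. From $D_xY_{12}=i\nu Y_{12}+2uY_{11}$ we get $D_x(Y_{12}\psi^{-2})=2gu\psi^{-2}$. Hence $g=0$ and $Y_{12}\psi^{-2}\in\cC$. The equation $Y\Psi=0$ determines the other entries.
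\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $\ell(H)=0$, where $H$ has entries in $\cA_N$ and $N\ge1$. Until the end of Step 4, the symbols $\cD,\xi_2,\xi_3,\kappa$ denote the unknown quantities introduced below.

\medskip\noindent\emph{Step 1: the leading terms.} By Lemma \ref{L1}, for any $G$ with entries in $\cA_j$,
\begin{equation}\label{symb}
\delta_{j+1}\ell(G)=\begin{cases}\cL\,\delta_jG,&j\ge1,\\ \cL\,\delta_0G+[[J,G],R],&j=0.\end{cases}
\end{equation}
Hence $\delta_NH=\beta R$ by Lemma \ref{L4}(i). Lemma \ref{L2}(ii), applied to $\hat m$, shows that $\beta=\sum_{k=0}^N\beta_k(-z)^k$ with $\beta_k\in\cC$. Put
\[
\cD=\sum_k\beta_kD_y^{N-k}D_t^k,\qquad H'=H-\cD M,\qquad \kappa=\nabla\beta .
\]
Then $\delta_NH'=0$, so $H'$ has entries in $\cA_{N-1}$.

Let $\cD_y$ and $\cD_t$ be obtained by applying $D_y$ and $D_t$ to the coefficients of $\cD$. Subtracting $\cD\cE=0$ from $\ell(\cD M)$ gives, modulo $\cA_{N-1}$,
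\begin{gather*}
\ell(\cD M)\equiv[J,\cD_tM]+D_x\cD_yM+[Q,\cD_yM]-\Gamma,\\
\Gamma=\cD[Q,M_y]-[\cD Q,M_y]-[Q,\cD M_y].
\end{gather*}
The dispersion does not contribute. Indeed, $\res(PR)$ has weight $0$, so the terms of $\cD\res(PR)$ that are not cancelled by its linearization contain at most $N-1$ derivatives in $y,t$ of each field.

The first three terms have symbol $\kappa[J,R]$. If $N=1$, then $\Gamma=0$. If $N\ge2$, the only terms of $\Gamma$ of weight $N$ are those in which exactly one derivative falls on $Q$. Therefore
\[
\delta_N\Gamma=\sum_k\beta_k\big[(N-k)(-z)^kQ_y+k(-z)^{k-1}Q_t,\,R\big]=-[N\beta U_y-\beta_z\nabla U,\,R].
\]
Together with (\ref{symb}) for $H'$, this yields
\begin{equation}\label{sub}
\cL\,\delta_{N-1}H'=-[Y,R],\qquad
Y=\begin{cases}\kappa J+N\beta U_y-\beta_z\nabla U,&N\ge2,\\ \kappa J+[J,H'],&N=1.\end{cases}
\end{equation}
By (\ref{pi}), $\delta_{N-1}H'=\Pi(R)$ for an endomorphism $\Pi$ of $\mathfrak{sl}_2$ with entries in $\cR$. Since $a,b,c$ are independent over the tame series, (\ref{sub}) implies
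\[
D_x\Pi-[\ad U,\Pi]=-\ad Y .
\]
Split $\Pi$ into its symmetric and skew parts for the trace form. The left side respects this splitting, and the skew endomorphisms of $\mathfrak{sl}_2$ are the inner derivations. Writing the skew part as $-\ad\widetilde W$, we obtain
\begin{equation}\label{key}
\cL\widetilde W=Y,\qquad \widetilde W\text{ traceless with entries in }\cR .
\end{equation}

\noindent\emph{Step 2: the weight is at most one.} Let $N\ge2$. As $\nabla U=\cL V$, equation (\ref{key}) says that $(N\beta D_y+\kappa\partial_z)U=\cL(\widetilde W+\beta_zV)$. By Lemma \ref{L4}(ii),
\[
N\beta\,D_yR=[\widetilde W+\beta_zV,R]-\kappa R_z .
\]
For large $n$ the right side is independent of $u_{n1}$. On the other hand, $\partial(D_yb)/\partial u_{n1}=(-i)^nz^{-n-1}+\cdots$ is invertible. So $\beta=0$, and $H$ has entries in $\cA_{N-1}$. By induction we may take $N=1$.

\medskip\noindent\emph{Step 3: the form of $H$.} Write $\beta=\xi_2-z\xi_3$ with $\xi_2,\xi_3\in\cC$. Then $\cD=\xi_2D_y+\xi_3D_t$ and
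\[
\kappa=D_t\xi_2+z(D_y\xi_2-D_t\xi_3)-z^2D_y\xi_3 .
\]
Write $\widetilde W=W+W_1/(z-\nu)$ with $W$ polynomial. We have
\begin{equation}\label{pole}
\cL\frac{W_1}{z-\nu}=\frac{D_xW_1-[U^\circ,W_1]}{z-\nu}-[J,W_1].
\end{equation}
The polar part of (\ref{key}) and Lemma \ref{L5}(ii) give $W_1=-\rho\Omega$ with $\rho\in\cC$. The polynomial part is
\begin{equation}\label{LW}
\cL W=\kappa J+[J,H'-\rho\Omega].
\end{equation}
Lemma \ref{L4}(iii) now gives $D_y\xi_3=0$, so that $\xi_3=\xi_3(t)$. It also gives $W=(\Theta R)_+$ with $\Theta=x\kappa+S$, $S\in\cC[z]$, and it determines the off-diagonal part of $H'$. Thus, for some $F\in\cA$,
\begin{equation}\label{H}
H=H_0+\rho\Omega,\qquad H_0=\cD M-\kappa_1M+\res(\Theta R)+2FJ .
\end{equation}

\noindent\emph{Step 4: the remaining conditions.} We evaluate $\ell$ on an arbitrary matrix of the form (\ref{H}). Let $X$ correspond to $H_0$, and let $\zeta=\cD+\kappa\partial_z$. Then
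\[
XU=\zeta U-\cL W,\qquad \nabla U=\cL V,\qquad [\nabla,\zeta]=\dot\xi_3\nabla+(\nabla\kappa)\partial_z .
\]
Inserting these in $\ell(H_0)=\cL(XV)-[XU,V]-\nabla(XU)$ gives
\begin{equation}\label{Z}
\ell(H_0)=\cL Z-(\nabla\kappa)J,\qquad Z=XV-\zeta V-\dot\xi_3V+\nabla W-[V,W].
\end{equation}
By Lemma \ref{L4}(ii), $XR=\zeta R-[W,R]$ and $\nabla R=[V,R]$. Since $\deg\kappa\le1$, the operator $\zeta$ commutes with $(\cdot)_+$. Hence
\begin{align*}
XV&=D_yH_0+(P\zeta R)_++[PR,W]_+,\\
\zeta V&=\cD M_y+((\zeta P)R)_++(P\zeta R)_+,\\
\nabla W&=((\nabla\Theta)R)_++[M_y,W]+[(PR)_+,\Theta R]_+-D_y\res(\Theta R),\\
D_yH_0&=\cD M_y+\dot\xi_3M_y-(D_y\kappa_1)M+D_y\res(\Theta R)+2(D_yF)J .
\end{align*}
The series $PR$ and $\Theta R$ commute, and the commutator of their negative parts has no polynomial part. So $[PR,W]_++[(PR)_+,\Theta R]_+=[(PR)_+,W]$, and we are left with
\begin{equation}\label{Z2}
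Z=\big((\nabla\Theta-\zeta P-\dot\xi_3P)R\big)_+-(D_y\kappa_1)M+2(D_yF)J .
\end{equation}

Now let $X$ correspond to $G=\rho\Omega$. By (\ref{pole}), $XU=\cL(G/(z-\nu))$. Lemma \ref{L4}(ii) gives $XR=[G,R]/(z-\nu)$, so $X\res(PR)=[G,(PR)_+^\circ]$. Using (\ref{Om}) and the Jacobi identity in (\ref{lin}), we find
\[
\ell(\rho\Omega)=[J,\,TG+\nu_yG-[V^\circ,G]\,]=(T\rho)[J,\Omega].
\]
Therefore $\ell(H)=0$ is equivalent to
\begin{equation}\label{fin}
\cL Z=(\nabla\kappa)J-(T\rho)[J,\Omega].
\end{equation}

Apply Lemma \ref{L4}(iii) to (\ref{fin}). It gives $D_y\kappa_1=0$ and $Z=((x\nabla\kappa+S')R)_+$ with $S'\in\cC[z]$, together with
\[
(T\rho)\psi^2=(\nabla\kappa)_1u+iB[x\nabla\kappa+S'],
\]
where $(\nabla\kappa)_1$ is the coefficient of $z$. The dependence on $\psi$ gives $T\rho=0$. The dependence on $x$ and the independence of the $B_k$ then give $\nabla\kappa=0$ and $S'=0$. So (\ref{fin}) is equivalent to $T\rho=0$, $\nabla\kappa=0$ and $Z=0$. In view of (\ref{Z2}), the last two conditions read
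\begin{equation}\label{last}
D_y^2\xi_2=D_t^2\xi_2=0,\qquad 2D_yD_t\xi_2=\ddot\xi_3,\qquad \nabla S+2D_yF=\zeta P+\dot\xi_3P .
\end{equation}

The operator $D_y$ raises the index $j$ of $u_{rj},\omega_{rj},m_{jk},\nu_j,\Psi_j$ and annihilates the $I_{rk}$. So if $D_yg$ depends only on $y,t$, then $g$ is a function of $y,t$ plus a function of $x,t$ and the $I_{rk}$. It follows that $\xi_2$ depends only on $y,t$, and (\ref{last}) gives (\ref{xi}). The same remark, applied from the top degree down, shows that the $s_k$ depend only on $y,t$, and finally that $F=f+F_0$. Now (\ref{H}) is (\ref{char}) and (\ref{last}) is (\ref{S}). Since Step 4 is an equivalence, the converse holds as well. \qed

\subsection{Proof of Theorem \ref{T2}}

The matrix $H$ of a symmetry of the Lax system is given by Theorem \ref{T1}. The linearized $x$-equations are
\[
D_x\hat\nu=0,\qquad (D_x-U^\circ)\hat\Psi=(\hat\nu J-[J,H])\Psi .
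\]
Thus $\hat\nu\in\cC$. Put $\hat\Psi=\cD\Psi-W^\circ\Psi+\phi$ with $W=(\Theta R)_+$. By (\ref{LW}) and (\ref{Om}), the second equation becomes
\[
(D_x-U^\circ)\phi=(\hat\nu-\cD\nu+\kappa^\circ)J\Psi-\rho\,\psi\chi\Psi .
\]
By Lemma \ref{L5}(i), this holds exactly when $\rho=0$, $\hat\nu=\cD\nu-\kappa^\circ$ and $\phi=g\Psi$ with $g\in\cC$.

For this $\hat\nu$ we have
\[
[T,\cD]=\dot\xi_3T-\hat\nu D_y,\qquad D_y\hat\nu=\cD\nu_y+\dot\xi_3\nu_y-2\alpha_5,\qquad \cD(V^\circ)=(\zeta V)^\circ+\hat\nu V_z^\circ .
\]
The first identity and $T\kappa^\circ=0$ give $T\hat\nu+\nu_y\hat\nu=0$, which is the linearization of $T\nu=0$. With $L=T+\frac12\nu_y-V^\circ$, the remaining linearized equation is
\[
L\hat\Psi+\hat\nu\Psi_y+\tfrac12(D_y\hat\nu)\Psi-(XV)^\circ\Psi-\hat\nu V_z^\circ\Psi=0 .
\]
From $L\Psi=0$ we compute $L(g\Psi)=(Tg)\Psi$, $L(W^\circ\Psi)=(\nabla W-[V,W])^\circ\Psi$, and
\[
L\cD\Psi=-\hat\nu\Psi_y+\big(\dot\xi_3V^\circ+(\zeta V)^\circ+\hat\nu V_z^\circ-\tfrac12\dot\xi_3\nu_y-\tfrac12\cD\nu_y\big)\Psi .
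\]
The equation thus becomes $(Tg-\alpha_5-Z^\circ)\Psi=0$, with $Z$ as in (\ref{Z}). Since $Z=0$, it says that $g=\alpha_5t+K$ with $TK=0$. \qed

\section{Reductions}

Take any symmetry of Theorem \ref{T2} with $\xi_3(t_0)\ne0$, and scale it so that $\xi_3(t_0)=1$. For an invariant solution, $\hat u=0$ eliminates $u_t$ from (\ref{nls}). On the plane $t=t_0$ the solution therefore satisfies
\begin{equation}\label{red}
u_{xy}+2um_y-i\xi_2u_y+i\kappa_1u+B[P-\Theta]=0,\qquad (m_x+u\omega)_y=0 .
\end{equation}
Likewise, $\hat\nu=0$ and $\hat\Psi=0$ eliminate $\nu_t$ and $\Psi_t$. Where $\nu\neq\xi_2$, a scalar term can be absorbed by multiplying $\Psi$ by a function of $y$, and we obtain
\begin{equation}\label{redlax}
\Psi_x=U^\circ\Psi,\qquad (\nu-\xi_2)\Psi_y=\big(M_y+((P-\Theta)R)_+\big)^\circ\Psi,\qquad (\nu-\xi_2)\nu_y=-\kappa^\circ .
\end{equation}
By (\ref{basic}), the compatibility condition of (\ref{redlax}) is
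\[
M_{xy}+[Q,M_y]-\xi_2Q_y+\kappa_1Q+[J,\res((P-\Theta)R)]=0,
\]
which is (\ref{red}) together with its conjugate. The pair is non-isospectral whenever $\kappa\not\equiv0$ at $t_0$.

We now take $P=\gamma_1z^4+\gamma_2z^3$ and $I=0$. The two additional point symmetries of Table \ref{tab2} give explicit similarity variables. Below, $B_k(v)$ is formed from $v$ with derivatives in $p$.

\subsection{The case $\gamma_1\neq0$}

Let $z_0=-\gamma_2/(4\gamma_1)$ and $\tilde z=z-z_0$. Then
\[
P=\gamma_1\tilde z^4+h_2\tilde z^2+h_1\tilde z+h_0,\qquad (h_2,h_1,h_0)=-\gamma_1(6z_0^2,\,8z_0^3,\,3z_0^4).
\]
Define $\tilde y=y-z_0t$, $\tilde x=x+h_2\tilde y+h_1t$ and $\theta=z_0x+h_0t$, and put
\begin{equation}\label{equiv}
u=e^{i\theta}\tilde u(\tilde x,\tilde y,t),\qquad m=\tilde m(\tilde x,\tilde y,t),\qquad \nu=z_0+\tilde\nu,\qquad \Psi=e^{\theta J}\tilde\Psi .
\end{equation}
This is a $2+1$ version of the familiar Galilean map between the Hirota and complex mKdV equations. We have $\nabla=\tilde\nabla+(h_1+h_2\tilde z)D_{\tilde x}$ and $\nabla\theta=h_0$. Conjugation by $e^{-\theta J}$ sends $U$ to $\tilde U+z_0J$ and $R(z)$ to $\tilde R(\tilde z)$. Using $M_x+\res(zR)=2IJ$, we also find
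\[
e^{-\theta J}Ve^{\theta J}=\tilde V+(h_1+h_2\tilde z)\tilde U+h_0J+2h_2IJ,
\]
where $\tilde V$ corresponds to the dispersion $\gamma_1\tilde z^4$. So in the gauge $I=0$, (\ref{equiv}) transforms the Lax system with any $\gamma_2$ into the one with $\gamma_2=0$.

The scaling reduction that \cite{ace} obtains for $\gamma_2=0$ therefore exists for all $\gamma_2$. For $t>0$ it is
\[
p=t^{-1/4}\tilde x,\quad q=t^{-3/4}\tilde y,\quad u=t^{-1/4}e^{i\theta}v(p,q),\quad m=t^{-1/4}\mu(p,q),\quad \nu=z_0+t^{-1/4}\Lambda(q),
\]
and the reduced equations are
\begin{gather*}
v_{pq}+2v\mu_q-\tfrac i4(v+pv_p+3qv_q)+\gamma_1B_4(v)=0,\qquad \mu_p+|v|^2=0,\\
(4\Lambda-3q)\Lambda_q=\Lambda .
\end{gather*}
Their Lax pair is (\ref{redlax}) in the variables $p,q$, with $\xi_2=3q/4$, $\kappa=-z/4$ and $P-\Theta=\gamma_1z^4+pz/4$. No non-isospectral reduction was found in \cite{ace} for $\gamma_1\gamma_2\ne0$.

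\subsection{The case $\gamma_1=0$, $\gamma_2\neq0$}

For $\alpha_2=1$ and $\alpha_6=\frac12$, Table \ref{tab1} and Corollary \ref{C2} give the point symmetry
\[
\partial_t+t\partial_y-3\gamma_2y\partial_x+ix(u\partial_u-\omega\partial_\omega)+\partial_\nu+\tfrac{ix}2(\psi\partial_\psi-\chi\partial_\chi).
\]
Its invariants lead to
\begin{gather*}
q=y-\tfrac12t^2,\qquad p=x+3\gamma_2qt+\tfrac12\gamma_2t^3,\qquad \theta=pt-\tfrac32\gamma_2qt^2-\tfrac18\gamma_2t^4,\\
u=e^{i\theta}v(p,q),\qquad m=\mu(p,q),\qquad \nu=t+\Lambda(q).
\end{gather*}
The reduced system does not depend on $t$, so it can be read off from (\ref{red}) at $t_0=0$:
\begin{gather*}
v_{pq}+2v\mu_q+i\gamma_2\big(v_{ppp}-6|v|^2v_p+3qv_p\big)-pv=0,\qquad \mu_p+|v|^2=0,\\
\Lambda\Lambda_q=-1 .
\end{gather*}
Its non-isospectral Lax pair is (\ref{redlax}) with $\xi_2=0$, $\kappa=1$ and $P-\Theta=\gamma_2z^3-3\gamma_2qz-p$.

\section{Conclusions}

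Theorems \ref{T1} and \ref{T2} list all local symmetries of (\ref{nls}) and of its Lax pair, for dispersion of any order with variable coefficients. The dispersion enters only through the linear equation (\ref{S}), which can always be solved. It decides which symmetries are point symmetries, but it does not change the algebra modulo shifts of the potential.

For third and fourth order dispersion, the tables of \cite{ace} are confirmed as lists of point symmetries and are embedded in a single larger algebra. In the gauge $I=0$, two more of its elements become point symmetries, and each gives a non-isospectral reduction.

The classification covers functions of finitely many derivatives of the fields, the spectral parameter and one eigenfunction. Symmetries that involve other nonlocal variables, and discrete symmetries, are not treated here.

\end{document}
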